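\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathbb P}
\newcommand{\mm}{\mathbb M}
\newcommand{\La}{\Lambda_\alpha}
\newcommand{\la}{\lambda_\alpha}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak{sl}_N}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bl}{$\blacksquare$}
\newcommand{\Pf}[1]{\medskip{\bf Proof#1.}}

\begin{document}

\title[Factorization and unitary interpolants]{Wiener--Hopf factorization and unitary interpolants in decomposing algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

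\begin{abstract}
Let $X$ be an inverse closed Banach algebra of continuous functions on the circle, invariant under complex conjugation and the Riesz projection. Invertible scalar functions always have Wiener--Hopf factorizations in $X$. The known theorems on matrix factorization, best analytic approximation and unitary interpolants in $X$ need a further density or compactness assumption. We show that this assumption cannot be removed, and that the theory for matrices of one size does not imply the theory for the next size. For every $n$ we construct a rotation invariant algebra, lying between the little and the big H\"older class, in which factorization is always possible exactly for the sizes at most $n$. We obtain similar results for unitary interpolants and best approximation. It follows that a factorization of size $n+1$ cannot in general be expressed through finitely many factorizations of size $n$. In the last section we characterize the algebras in which factorization is possible for all sizes.
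\end{abstract}

\maketitle

\section{\bf Introduction}

Several basic constructions of function theory on the unit circle $\T$ are nonlinear and nevertheless preserve smoothness. For instance, the Wiener--Hopf factors of an invertible H\"older matrix function are again H\"older functions. Statements of this type are known as hereditary properties. For the factorization of a scalar function the reason is plain: one takes a logarithm, applies the Riesz projection and exponentiates. In this paper we ask whether the Riesz projection, possibly together with the theory for matrices of some fixed size, accounts for the other hereditary properties as well.

Let $\mm_n$ be the space of $n\times n$ matrices, let $\pp_+$ be the Riesz projection, and let $\pp_-=I-\pp_+$. For $\Phi\in L^\infty(\mm_n)$ the {\it Toeplitz} and {\it Hankel operators} act on $H^2(\C^n)$ by
$$
T_\Phi f=\pp_+\Phi f,\qquad H_\Phi f=\pp_-\Phi f.
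$$
They are related by the identity
\begin{equation}\label{TH}
T_{\Psi^*\Phi}-T_{\Psi^*}T_\Phi=H_\Psi^*H_\Phi .
\end{equation}
By the matrix version of Nehari's theorem, $\|H_\Phi\|$ is the $L^\infty$ distance from $\Phi$ to $H^\infty(\mm_n)$. A function in $H^\infty(\mm_n)$ at which the distance is attained is a {\it best approximation} of $\Phi$. A {\it unitary interpolant} of $\Phi$ is a unitary-valued function $U$ with $U-\Phi\in H^\infty(\mm_n)$.

If $T_\Phi$ is Fredholm, in particular if $\Phi$ is continuous and invertible on $\T$, then $\Phi$ has a {\it Wiener--Hopf factorization}
\begin{equation}\label{WH}
\Phi=Q_2^*\Delta Q_1,\qquad \Delta=\operatorname{diag}(z^{d_1},\dots,z^{d_n}),\qquad Q_1^{\pm1},\,Q_2^{\pm1}\in H^2(\mm_n).
\end{equation}
The integers $d_j$ are its {\it indices}. The factor $Q_1$ is unique up to left multiplication by certain matrix polynomials with constant nonzero determinant (see \cite{Si}, \cite{CG}).

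Let $X\subset C(\T)$ be a linear space that contains the trigonometric polynomials, and put $X_+=X\cap H^2$. A matrix function is said to belong to $X$ if its entries do. We consider the following axioms, numbered as in \cite{AP}.

\smallskip
(A1) {\it $X$ is invariant under complex conjugation and under $\pp_+$.}

(A2) {\it $X$ is a Banach algebra under the pointwise operations.}

(A3) {\it For each $\varphi\in X$ the operator $H_\varphi:X_+\to X$ is compact.}

(A4) {\it A function in $X$ without zeros on $\T$ is invertible in $X$.}
\smallskip

\noindent We call $X$ {\it admissible} if it satisfies (A1), (A2) and (A4). In the language of \cite{CG}, this is a self-adjoint inverse closed decomposing algebra. We are interested in two properties of an admissible algebra.

\smallskip
$(F_n)$ {\it Each $\Phi\in X(\mm_n)$ that is invertible on $\T$ has a factorization in $X$, that is, a factorization \eqref{WH} with $Q_1^{\pm1},Q_2^{\pm1}\in X$.}

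$(U_n)$ {\it If $\Phi\in X(\mm_n)$, then each unitary interpolant $U$ of $\Phi$ with Fredholm $T_U$ belongs to $X$.}
\smallskip

\noindent The interpolants in $(U_n)$ exist whenever $\Phi$ is continuous and $\|H_\Phi\|\le1$. Their nonnegative indices can be prescribed, and if $\|H_\Phi\|<1$, all indices can be taken to be zero (\cite{AP}, Theorem 3.3).

Every admissible algebra has $(F_1)$. Gohberg and Krein \cite{GK} proved $(F_n)$ for the Wiener algebra. Gohberg \cite{Go} proved it when rational functions are dense in $X$, and Budjanu and Gohberg \cite{BG} proved it under (A3). Further sufficient conditions were found by Heinig and Silbermann \cite{HS}; see also \cite{BKSi}.

The hereditary properties of best approximation go back to Adamyan, Arov and Krein \cite{AAK} and to Carleson and Jacobs \cite{CJ}. They were put into axiomatic form by Peller and Khrushchev \cite{PK} and extended to matrix functions in \cite{PY} and \cite{Pe}. Dym and Gohberg \cite{DG} constructed unitary interpolants in Banach algebras, and Alexeev and Peller \cite{AP} obtained $(U_n)$ for all $n$ from (A1)--(A4).

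Each of these general theorems assumes (A3), density of polynomials, or a condition of a similar kind. As far as we know, it has not been decided whether such an assumption is needed. The closest known phenomenon is the example of Karlovich and Spitkovsky (see \cite{BKSp}) of a $2\times2$ almost periodic function without almost periodic factorization. That example concerns the line, and its entries are not continuous at infinity.

We prove that the assumption is needed, and that each size of matrices poses a new problem. Let $\La$ be the H\"older class of order $\alpha\in(0,1)$, and let $\la$ be the closure of the trigonometric polynomials in it. Both algebras have $(F_m)$ and $(U_m)$ for all $m$. For every $n\ge1$ we construct rotation invariant admissible algebras $X$ with $\la\subset X\subset\La$ of two kinds.

In an algebra of the first kind, {\it $(F_m)$ holds if and only if $m\le n$} (Theorem \ref{tF}). The failure occurs for a positive definite function that is uniformly as close to the identity as we please.

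In an algebra of the second kind, {\it $(U_m)$ holds if and only if $m<n$} (Theorem \ref{tU}). For $m\ge n$ there are uniformly small functions that have no unitary interpolant in $X$ at all, and functions whose unique best approximation is not in $X$. Thus the scalar operator of best approximation need not preserve an admissible algebra ($n=1$). When it does, the matrix theorem can still be false ($n=2$).

These algebras are made for the purpose, and their definition uses a free ultrafilter. However, they yield a statement about ordinary H\"older functions. There is an explicit function of size $n+1$ whose spectral factor cannot be obtained by finitely many Riesz projections, conjugations, holomorphic substitutions and factorizations of size at most $n$ (Theorem \ref{tI}).

The idea is as follows. The algebra $\La$ carries derivations that vanish on $\la$ and see only the analytic, or only the antianalytic, part of a function. Wiener--Hopf factors satisfy linear systems with respect to these derivations. We build the norm of $X$ from iterated commutators of the derivations, chosen to be identities of the Lie algebra $\mm_n$ but not of $\mm_{n+1}$.

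Some of the ingredients are known. Norms made of iterated derivations with factorial weights are due to Dales and Davie \cite{DD}; see also \cite{Kl}. Our derivations are function-valued relatives of Sherbert's point derivations \cite{Sh}. The identities are of Capelli type, which is standard in the theory of polynomial identities \cite{R}. The mechanism resembles the obstruction in differential Galois theory to solving a linear equation by equations of lower order \cite{Sin}.

In \S2 we introduce the derivations and the identities, and in \S3 we construct the algebras. Factorization is treated in \S4, and unitary interpolants and best approximation in \S5. Finally, in \S6 we give a condition that replaces (A3) and is necessary and sufficient for factorization of all sizes.

\section{\bf Derivations of H\"older classes and Lie identities}

We fix $\alpha\in(0,1)$ and use the norm
$$
\|f\|_\alpha=\|f\|_\infty+\sup_{\zeta\ne\tau}\frac{|f(\zeta)-f(\tau)|}{|\zeta-\tau|^\alpha}
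$$
on $\La$. For matrix functions the modulus is replaced by the operator norm. This norm is submultiplicative, and the spectral radius of a scalar function $f$ in $\La$ is $\|f\|_\infty$. We use the classical facts that $\pp_+$ is bounded on $\La$ and that $\La$ has $(F_m)$ for all $m$ (see \cite{CG}, Ch.~II).

The construction depends on two positive integers $p$, $q$ and a sign $\epsilon=\pm1$. Put
$$
N=p+q,\qquad b=pq+1,
$$
and fix a free ultrafilter $\mathcal U$ on the positive integers. For $f\in\La$ and $\nu=\pm1,\dots,\pm pq$ we define $\partial_\nu f$ by its Fourier coefficients:
$$
\widehat{\partial_\nu f}(j)=\lim_{l\to\mathcal U}b^{l\alpha}\hat f(j+\nu b^l),\qquad j\in\mathbb Z.
$$
We also need the Weierstrass functions
\begin{equation}\label{a}
a_\nu=\sum_{l\ge l_0}b^{-l\alpha}z^{\nu b^l}\in\La,\qquad 1\le\nu\le pq.
\end{equation}
Here $l_0\ge0$ is arbitrary, and $\|a_\nu\|_\infty\to0$ as $l_0\to\infty$. For $\tau\in\T$ put $f_\tau(z)=f(\tau z)$ and $\chi(\tau)=\lim_{l\to\mathcal U}\tau^{b^l}$.

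\begin{lem}\label{lder}
Each $\partial_\nu$ is a bounded operator from $\La$ to $L^\infty$ that vanishes on $\la$. Moreover,

{\rm(i)} $\partial_\nu(fg)=(\partial_\nu f)g+f\partial_\nu g$;

{\rm(ii)} $\partial_\nu\pp_+=\partial_\nu$ for $\nu>0$, and $\partial_\nu\pp_+=0$ for $\nu<0$;

{\rm(iii)} $\overline{\partial_\nu f}=\partial_{-\nu}\bar f$ and $\partial_\nu(f_\tau)=\chi(\tau)^\nu(\partial_\nu f)_\tau$;

{\rm(iv)} $\partial_\nu a_\nu=1$, and $\partial_\mu a_\nu=0$ for $\mu\ne\nu$.
\end{lem}

\Pf{} By Jackson's theorem, $f=f_l+r_l$, where $f_l$ is a trigonometric polynomial of degree at most $b^l/4$ and $\|r_l\|_\infty\le Cb^{-l\alpha}\|f\|_\alpha$. For fixed $j$ and large $l$ we have $\hat f_l(j+\nu b^l)=0$. Hence $\partial_\nu f$ is the weak-star limit along $\mathcal U$ of the uniformly bounded functions $b^{l\alpha}z^{-\nu b^l}r_l$. This proves that $\partial_\nu$ is bounded. It annihilates the trigonometric polynomials, and so it vanishes on $\la$.

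Write $g=g_l+r'_l$ in the same way. Then
$$
fg=f_lg_l+r_lg+fr'_l-r_lr_l'.
$$
The first term has degree at most $b^l/2$, and the last one is $O(b^{-2l\alpha})$. Neither contributes to the limit, which gives (i).

Assertions (ii) and (iii) follow at once from the definition. For (iv), note that the numbers $\nu b^l$, $1\le\nu<b$, are distinct, and that the gaps between them tend to infinity. \bl

\medskip
Let $\cD$ be the set of $f\in\La$ for which all the functions $\partial_{\nu_1}f$, $\partial_{\nu_2}\partial_{\nu_1}f,\dots$ belong to $\La$. By Lemma \ref{lder}, $\cD$ is an algebra that is invariant under conjugation, rotations and $\pp_+$. The $\partial_\nu$ are derivations of $\cD$. They act on matrix functions entrywise.

Let $A_\nu$ be the $p\times q$ matrix unit at the position $(r,s)$, where $\nu=(r-1)q+s$. For $1\le\nu\le pq$ put
$$
\sigma_\nu=\begin{pmatrix}0&A_\nu\\0&0\end{pmatrix}\in\fg,\qquad \sigma_{-\nu}=\epsilon\sigma_\nu^*,
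\qquad\text{and let}\qquad \Xi=\sum_{\nu=1}^{pq}a_\nu A_\nu .
$$
Thus $\partial_\nu\Xi=A_\nu$ and $\partial_{-\nu}\Xi^*=A_\nu^*$ for $\nu>0$.

The matrices $\sigma_\nu$ and $[\sigma_\nu,\sigma_\mu]$ span the Lie algebra $\fg$ of complex matrices with zero trace. We choose among them a basis $x_1,\dots,x_K$, $K=N^2-1$, with
$$
x_1=\sigma_{-1}.
$$
Put $e_i=\nu$ if $x_i$ was chosen as $\sigma_\nu$, and $e_i=\nu+\mu$ if it was chosen as $[\sigma_\nu,\sigma_\mu]$. For the matrix $h=\operatorname{diag}(0,q,\dots,(p-1)q,-1,\dots,-q)$ we have $[h,\sigma_\nu]=\nu\sigma_\nu$, and so $[h,x_i]=e_ix_i$.

\begin{lem}\label{lLie}
There are an integer $d\ge3$ and Lie polynomials $L_1,\dots,L_K$ in the variables $\xi_1,\dots,\xi_K$, homogeneous of degree $d$, such that

{\rm(i)} each $L_i$ vanishes identically on $\mm_m$ for $m<N$;

{\rm(ii)} $L_i(x_1,\dots,x_K)=x_i$;

{\rm(iii)} if $\xi_l$ is given the weight $e_l$, then each monomial of $L_i$ has weight $e_i$.
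\end{lem}

\Pf{} Let $k=(N-1)^2+1$, so that $2\le k\le K$. The operators $\ad x_1,\dots,\ad x_k$ on $\fg$ are linearly independent. The functionals $T\mapsto\ell(Tu)$, where $u\in\fg$ and $\ell\in\fg^*$, span the dual of $\End\fg$. So we can find $u_1,\dots,u_k$ and $\ell_0,\dots,\ell_{k-1}$ such that
$$
\det\big(\ell_{i-1}([x_j,u_i])\big)_{1\le i,j\le k}\ne0.
$$
Choose nonzero $u_0$ and $\ell_k$, and put $B_i=\ell_i(\cdot)u_i$. The operator
\begin{equation}\label{cap}
\sum_{\pi}(\sgn\pi)\,B_0(\ad x_{\pi(1)})B_1\cdots(\ad x_{\pi(k)})B_k,
\end{equation}
where $\pi$ runs over all permutations, is this determinant times $\ell_k(\cdot)u_0$. Hence it is nonzero.

Since $\fg$ is simple, Burnside's theorem shows that each $B_i$ is a linear combination of products of operators $\ad y$, $y\in\fg$. By multilinearity, \eqref{cap} remains nonzero for some choice in which each $B_i$ is a single such product. Apply \eqref{cap} to a vector $y_0$, and regard all the $x$'s and $y$'s as distinct variables. We obtain a multilinear Lie polynomial $P$ of some degree $d\ge3$ that does not vanish identically on $\fg$. It is alternating in $k$ of its variables, and so it vanishes on $\mm_m$ whenever $m^2<k$, that is, for $m<N$.

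The span of the values of $P$ on $\fg$ is an ideal, and so it is all of $\fg$. Thus $x_i$ is a linear combination of the elements $P(x_{i_1},\dots,x_{i_d})$. These satisfy the eigenvalue equation for $\ad h$ with eigenvalue $e_{i_1}+\dots+e_{i_d}$. We can therefore keep only the terms in which this sum is $e_i$. Replacing each $x_l$ by $\xi_l$ in the resulting combination, we get $L_i$. \bl

\section{\bf Construction of the algebras}

We define derivations $D_j^i$ of $\cD$ for $j\ge1$ and $1\le i\le K$. Let $D_1^i$ be $\partial_\nu$ or $[\partial_\nu,\partial_\mu]$, according as $x_i$ was chosen as $\sigma_\nu$ or $[\sigma_\nu,\sigma_\mu]$. Put
$$
D_{j+1}^i=L_i(D_j^1,\dots,D_j^K).
$$
For a derivation $D$, let $\bar Df=\overline{D\bar f}$. Consider the indexed families
$$
\cL_0=\{\partial_\nu\},\qquad \cL_j=\{D_j^i,\ \bar D_j^i:\ 1\le i\le K\},\quad j\ge1.
$$
We call the members of $\cL_j$ {\it letters of level $j$}. Letters with different labels are treated as different. For $j\ge1$, each letter of level $j+1$ is a homogeneous polynomial of degree $d$ in the letters of level $j$. This polynomial is one of the $L_i$, or is obtained from it by conjugating the coefficients. In either case it vanishes identically on $\mm_m$ for $m<N$.

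A {\it monomial} is a formal product $t=t_J\cdots t_1t_0$, where $t_j$ is a possibly empty word in the letters of level $j$. It acts on $\cD$ by composition, so that the lowest level is applied first. Its {\it type} is the finitely supported sequence of lengths $\bk=\bk(t)=(|t_0|,|t_1|,\dots)$. Put
$$
\gamma=d-\tfrac12,\qquad \omega_j=\exp(\gamma^j),\qquad
\varpi(t)=\frac{\omega^\bk}{(\bk!)^2}=\prod_{j\ge0}\frac{\omega_j^{|t_j|}}{(|t_j|!)^2}.
$$
The inequality $\gamma<d$ will make $\pp_+$ bounded. The inequality $\gamma>d-1$ will give factorization for the sizes less than $N$.

We define $X=X(p,q,\epsilon)$ as the set of $f\in\cD$ for which
$$
\|f\|_X=\sum_t\varpi(t)\|tf\|_\alpha<\infty.
$$
The sum includes the empty monomial. In particular,
\begin{equation}\label{decay}
\|Df\|_\alpha\le\omega_j^{-1}\|f\|_X,\qquad D\in\cL_j.
\end{equation}

\begin{thm}\label{tX}
The space $X$ is an admissible algebra, its norm is rotation invariant, and $\la\subset X\subset\La$. The functions $a_\nu$ belong to $X$.
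\end{thm}

It is convenient to use majorant series. Let $\cB$ be the Banach algebra of formal power series in commuting variables $s_0,s_1,\dots$ with the norm
$$
\Big\|\sum c_\bk s^\bk\Big\|_\cB=\sum\frac{|c_\bk|}{\bk!}.
$$
We write $\preceq$ for coefficientwise inequality. For a scalar or matrix function $f\in\cD$, put
$$
\cM_j(f)=\sum_t\frac{\omega^{\bk(t)}}{\bk(t)!}\|tf\|_\alpha\,s^{\bk(t)},\qquad \|f\|_{(j)}=\|\cM_j(f)\|_\cB ,
$$
where the sum is over the monomials without letters of level less than $j$. Each coefficient of $\cM_j(f)$ is finite, and $\|f\|_{(0)}=\|f\|_X$.

By the Leibniz rule, $t(fg)$ is the sum of the terms $(t'f)(t''g)$ over all splittings of $t$ into two complementary subsequences. A given pair $(t',t'')$ of types $\bk'$ and $\bk''$ arises from exactly $(\bk'+\bk'')!/(\bk'!\,\bk''!)$ choices of $t$ and a splitting. Therefore
\begin{equation}\label{mult}
\cM_j(fg)\preceq\cM_j(f)\cM_j(g),\qquad \|fg\|_{(j)}\le\|f\|_{(j)}\|g\|_{(j)}.
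\end{equation}

\Pf{ of Theorem \ref{tX}} Nonempty monomials annihilate $\la$. They also annihilate $a_\nu$, except for finitely many letters of levels 0 and 1. This gives the stated inclusions.

By Lemmas \ref{lder} and \ref{lLie}(iii), each letter $D$ satisfies $D(f_\tau)=\chi(\tau)^e(Df)_\tau$ for some integer $e$. So the norm is rotation invariant. Conjugation permutes the monomials of each type, and hence $\|\bar f\|_X=\|f\|_X$.

Let us verify (A2). In view of \eqref{mult}, only completeness needs a proof. Let $\{f_k\}$ be a Cauchy sequence in $X$. For each word $w$ in $\cL_0$, the functions $wf_k$ converge in $\La$ to some $g_w$. Since $\partial_\nu:\La\to L^\infty$ is bounded, $\partial_\nu g_w=g_{\partial_\nu w}$. Thus the limit $f$ of the $f_k$ in $\La$ belongs to $\cD$, and $wf=g_w$. Every monomial $t$ is a finite linear combination of such words, and so $tf_k\to tf$ in $\La$. By Fatou's lemma, $f\in X$ and $f_k\to f$ in $X$.

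Let us verify (A4). Since $\|s_j^k\|_\cB=1/k!$, each $s_j$ is quasinilpotent. The polynomials are dense in $\cB$, and so the only character of $\cB$ is the constant term. Hence for $f\in X$ the spectral radius of $\cM_0(f)$ is $\|f\|_\alpha$. By \eqref{mult}, the spectral radius of $f$ in $X$ is at most $\|f\|_\alpha$. Applying this to the powers of $f$, we see that it is at most $\|f\|_\infty$. If $f$ has no zeros, then $\|1-c|f|^2\|_\infty<1$ for a small $c>0$. So $|f|^2$ is invertible in $X$, and so is $f$.

It remains to prove that $\pp_+$ is bounded on $X$. By Lemma \ref{lder}(ii),
\begin{equation}\label{first}
t\pp_+f=tf\quad\text{or}\quad t\pp_+f=0\qquad\text{if $t_0$ is nonempty.}
\end{equation}
Any other nonempty monomial has the form $t'D$, where $D\in\cL_j$, $j\ge1$, and $t'$ has no letters of level less than $j$.

Expand $D$ into words of level $j-1$. In each word expand the rightmost letter into words of level $j-2$, and continue down to level 0. We obtain
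$$
D=\sum_uc_uu,\qquad \sum_u|c_u|\le C^j,
$$
where $u=u_{j-1}\cdots u_1u_0$ are monomials with $1\le|u_0|\le2$ and $|u_i|=d-1$ for $1\le i<j$. Here and below, $C$ denotes constants that do not depend on $j$. Each $t'u$ is a monomial to which \eqref{first} applies, and
$$
\varpi(t'D)\le\omega_j\varpi(t'),\qquad
\varpi(t'u)=\varpi(t')\varpi(u)\ge C^{-j}(\omega_1\cdots\omega_{j-1})^{d-1}\varpi(t').
$$
For fixed $u$ the map $t'\mapsto t'u$ is injective. Consequently,
$$
\sum_{t'}\varpi(t'D)\|t'D\pp_+f\|_\alpha\le C^{2j}\omega_j(\omega_1\cdots\omega_{j-1})^{1-d}\|f\|_X .
$$
Now
$$
\log\big(\omega_j(\omega_1\cdots\omega_{j-1})^{1-d}\big)
=\gamma^j-(d-1)\frac{\gamma^j-\gamma}{\gamma-1}
=-\frac{\gamma^j}{2(\gamma-1)}+\frac{(d-1)\gamma}{\gamma-1}.
$$
So these bounds can be summed over $j\ge1$ and over the $2K$ letters $D\in\cL_j$. Together with \eqref{first} and the boundedness of $\pp_+$ on $\La$, this proves (A1). \bl

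\section{\bf Wiener--Hopf factorization and the size of matrices}

We begin with the statements.

\begin{thm}\label{tF}
Let $n\ge1$ and $X=X(1,n,-1)$. Then $X$ has $(F_m)$ for $m\le n$. For each $m>n$ and each $\delta>0$ there is a positive definite function $W\in X(\mm_m)$ with $\det W=1$ and $\|W-I\|_\infty<\delta$ that has no factorization in $X$.
\end{thm}

For $m=n+1$ the function is
\begin{equation}\label{W}
W=\begin{pmatrix}1+\Xi\Xi^*&\Xi\\ \Xi^*&I_n\end{pmatrix},\qquad \Xi=(a_1\ \cdots\ a_n),
\end{equation}
where the $a_\nu$ are given by \eqref{a} with $b=n+1$.

Let $\mathcal E_n$ be the smallest set of functions that contains the trigonometric polynomials and the entries of $W$, and is closed under the following operations:

\smallskip
(a) complex conjugation and $\pp_+$;

(b) forming $g(f_1,\dots,f_k)$, where $g$ is holomorphic near the range of $(f_1,\dots,f_k)$;

(c) taking an entry of a Wiener--Hopf factor of a matrix function of size at most $n$ that is invertible on $\T$.

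\begin{thm}\label{tI}
Let $W$ be given by \eqref{W}, and let $W=Q^*Q$ with $Q$ outer. Then some entry of $Q$ does not belong to $\mathcal E_n$.
\end{thm}

The proofs rest on three lemmas, in which $X=X(p,q,\epsilon)$ and the parameters are arbitrary. The first of them is the main estimate of the paper.

\begin{lem}\label{lkey}
Let $m<N$, and let $Z\in\La(\mm_m)$. Suppose that for each $\nu$ there are $F_\nu,G_\nu\in X(\mm_m)$ such that
$$
\partial_\nu Z=ZF_\nu\,\partial_\nu G_\nu .
$$
Then $Z\in X$.
\end{lem}

\Pf{} We define functions $R_D\in\cD(\mm_m)$ for all letters $D$. Put $R_{\partial_\nu}=F_\nu\partial_\nu G_\nu$. If they have been defined for the letters of level $j$, extend the definition to words in $\cL_j$ by
\begin{equation}\label{rec}
R_{Dw}=R_DR_w+DR_w .
\end{equation}
If a letter of level $j+1$ is given by $D=\sum c_ww$, put $R_D=\sum c_wR_w$. By induction, $wZ=ZR_w$ for all words $w$ in $\cL_0$, so that $Z\in\cD$. A second induction shows that $DZ=ZR_D$ for all letters $D$. Put
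$$
\rho_j=\omega_j\sum_{D\in\cL_j}\|R_D\|_{(j)},\qquad j\ge1.
$$

Let us prove that $\sum\rho_j<\infty$. For each word $v$ in $\cL_j$, the definition of the norms gives
\begin{equation}\label{loss}
\|vf\|_{(j+1)}\le(|v|!)^2\omega_j^{-|v|}\|f\|_{(j)}.
\end{equation}
For $D\in\cL_1$, the function $R_D$ is a polynomial in the functions $vF_\nu$ and $vG_\nu$, where $v$ is a word in $\cL_0$. Hence $\rho_1<\infty$ by \eqref{mult} and \eqref{loss}.

Let $j\ge1$, and let $w=E_1\cdots E_d$ be a word in $\cL_j$. It follows from \eqref{rec} that $R_w-R_{E_1}\cdots R_{E_d}$ is a sum of boundedly many products
\begin{equation}\label{prod}
(v_1R_{E'_1})\cdots(v_lR_{E'_l}),\qquad 1\le l\le d-1,\qquad \sum_{i=1}^l(|v_i|+1)=d,
\end{equation}
where $E_i'\in\cL_j$ and the $v_i$ are words in $\cL_j$.

Now let $D=\sum c_ww\in\cL_{j+1}$. The polynomial that defines $D$ vanishes identically on $\mm_m$. Therefore the leading terms $c_wR_{E_1}\cdots R_{E_d}$ cancel at every point of $\T$, and $R_D$ is a linear combination of the products \eqref{prod} alone. The number of terms and the coefficients are bounded independently of $j$. By \eqref{loss},
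$$
\|v_iR_{E_i'}\|_{(j+1)}\le(d!)^2\omega_j^{-|v_i|-1}\rho_j .
$$
Since $\omega_{j+1}\omega_j^{-d}=\exp(-\gamma^j/2)$, we conclude that
\begin{equation}\label{rho}
\rho_{j+1}\le C\exp(-\gamma^j/2)\max\{1,\rho_j\}^{d-1}.
\end{equation}
In particular, $\log^+\rho_{j+1}\le(d-1)\log^+\rho_j+C$. Hence $\log^+\rho_j=O((d-1)^j)=o(\gamma^j)$. Substituting this back into \eqref{rho}, we get $\rho_{j+1}\le\exp(-\gamma^j/4)$ for large $j$. Thus $\sum\rho_j<\infty$.

We can now estimate $Z$. For $j\ge0$ put
$$
S_j=\omega_j\sum_{D\in\cL_j}\cM_j(R_D),
$$
and let $V_j$ be the formal primitive of $S_j$ with respect to $s_j$ that vanishes for $s_j=0$. Classifying monomials by their rightmost letter, we find that
\begin{equation}\label{diff}
\frac{\partial}{\partial s_j}\cM_j(f)=\omega_j\sum_{D\in\cL_j}\cM_j(Df),\qquad
\cM_j(f)\big|_{s_j=0}=\cM_{j+1}(f).
\end{equation}
By \eqref{mult}, $\partial\cM_j(Z)/\partial s_j\preceq\cM_j(Z)S_j$. Induction on the power of $s_j$ gives
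$$
\cM_j(Z)\preceq\cM_{j+1}(Z)\exp V_j .
$$
Iterate this $J$ times, set $s_J=s_{J+1}=\dots=0$, take norms, and let $J\to\infty$. We obtain
$$
\|Z\|_X\le\|Z\|_\alpha\exp\sum_{j\ge0}\|V_j\|_\cB .
$$
For $j\ge1$ we have $\|V_j\|_\cB\le\|S_j\|_\cB=\rho_j$. For $j=0$, \eqref{mult} and \eqref{diff} give
$$
S_0\preceq\sum_\nu\cM_0(F_\nu)\frac{\partial}{\partial s_0}\cM_0(G_\nu)
\preceq\frac{\partial}{\partial s_0}\sum_\nu\cM_0(F_\nu)\cM_0(G_\nu).
$$
Hence $\|V_0\|_\cB\le\sum_\nu\|F_\nu\|_X\|G_\nu\|_X$, and $\|Z\|_X<\infty$. \bl

\begin{lem}\label{lF}
The algebra $X$ has $(F_m)$ for $m<N$.
\end{lem}

\Pf{} Let $\Phi\in X(\mm_m)$ be invertible on $\T$. By (A4), $\Phi^{-1}\in X$. Let $\Phi=Q_2^*\Delta Q_1$ be a factorization in $\La$. For $\nu<0$ we have $\partial_\nu Q_1=0$. For $\nu>0$ we have $\partial_\nu(Q_2^*\Delta)=0$, so that $\partial_\nu\Phi=\Phi Q_1^{-1}\partial_\nu Q_1$, that is,
$$
\partial_\nu Q_1=Q_1\Phi^{-1}\partial_\nu\Phi .
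$$
By Lemma \ref{lkey}, $Q_1\in X$. By (A4), $Q_1^{-1}\in X$. It follows that $Q_2^*=\Phi Q_1^{-1}\Delta^{-1}$ and its inverse belong to $X$ as well. \bl

\begin{lem}\label{lconst}
Let $\pi$ be a matrix representation of $\fg$. Suppose that a matrix function $Z\in\La$ satisfies $\partial_\nu Z=Z\pi(\sigma_\nu)$ for all $\nu$. Then $Z\in\cD$, and
$$
D_j^iZ=Z\pi(x_i),\qquad j\ge1,\quad 1\le i\le K.
$$
\end{lem}

\Pf{} It is clear that $Z\in\cD$. If $DZ=ZB$ and $D'Z=ZB'$ for constant matrices $B$ and $B'$, then $[D,D']Z=Z[B,B']$. This gives the formula for $j=1$. The general case follows by induction from Lemma \ref{lLie}(ii). \bl

\Pf{ of Theorem \ref{tF}} Here $N=n+1$, so the first assertion is Lemma \ref{lF}. Let $m\ge N$, and put
$$
G=\begin{pmatrix}1&\Xi\\0&I_n\end{pmatrix}\oplus I_{m-N},\qquad W=GG^*,\qquad \pi(x)=x\oplus0_{m-N}.
$$
Then $W\in X$, $\det W=1$, and $\|W-I\|_\infty<\delta$ if $l_0$ in \eqref{a} is large. Since $\epsilon=-1$, a direct calculation shows that
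$$
\partial_\nu G=G\pi(\sigma_\nu),\qquad \partial_{-\nu}(G^*)^{-1}=(G^*)^{-1}\pi(\sigma_{-\nu}),\qquad \nu>0.
$$

Suppose that $W=Q_2^*\Delta Q_1$ is a factorization in $X$. Consider the invertible function
$$
Z=\Delta^{-1}(Q_2^*)^{-1}G=Q_1(G^*)^{-1}\in X.
$$
The first expression gives $\partial_\nu Z=Z\pi(\sigma_\nu)$ for $\nu>0$. The second gives the same equation for $\nu<0$. By Lemma \ref{lconst}, $D_j^1Z=Z\pi(x_1)$ for all $j\ge1$. The right-hand side is nonzero and does not depend on $j$. Since $\omega_j\to\infty$, this contradicts \eqref{decay}. \bl

\Pf{ of Theorem \ref{tI}} Let us check that $X=X(1,n,-1)$ is closed under (a)--(c). For (a) this is (A1). If $f_1,\dots,f_k\in X$ have no common zero, then $\sum|f_i|^2$ is invertible. So the maximal ideal space of $X$ is $\T$, and (b) is covered by the holomorphic functional calculus in several variables. For (c) we use Theorem \ref{tF} and the uniqueness of factorization mentioned in \S1.

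Thus $\mathcal E_n\subset X$. If $Q$ belonged to $X$, then so would $Q^{-1}$, since $|\det Q|=1$ on $\T$. Then $W=Q^*Q$ would be a factorization in $X$, which is impossible by the proof of Theorem \ref{tF}. \bl

\section{\bf Unitary interpolants and best approximation}

The main result of this section is the following.

\begin{thm}\label{tU}
Let $n\ge1$ and $X=X(n,n,1)$.

{\rm(i)} If $m<n$, then $X$ has $(U_m)$, and each $\Phi\in X(\mm_m)$ has a best approximation that belongs to $X$.

{\rm(ii)} If $m\ge n$ and $\delta>0$, then there is $\Phi\in X(\mm_m)$ with $\|\Phi\|_\infty<\delta$ that has no unitary interpolant in $X$.

{\rm(iii)} If $m\ge n$, then there is $\Psi\in X(\mm_m)$ whose best approximation is unique and does not belong to $X$.
\end{thm}

The best approximation in (iii) is unique, and so it is also the superoptimal approximation in the sense of \cite{PY}. Thus the operator of superoptimal approximation does not preserve $X(\mm_m)$ for $m\ge n$.

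We first relate unitary interpolation to factorization. For $\Phi\in X(\mm_m)$ and $\lambda\ne0$ put
$$
M_\lambda=\begin{pmatrix}I&\Phi\\ \Phi^*&\Phi^*\Phi-\lambda I\end{pmatrix}.
$$
This function is invertible on $\T$, since $\det M_\lambda=(-\lambda)^m$. By \eqref{TH}, the Schur complement of the upper left block of $T_{M_\lambda}$ is $H_\Phi^*H_\Phi-\lambda I$.

The next lemma follows the method of maximizing vectors of \cite{AAK}, \cite{PK} and \cite{AP}, \S4. Factorization takes the place of compactness.

\begin{lem}\label{lFU}
If an admissible algebra $X$ has $(F_{2m})$, then it has $(U_m)$.
\end{lem}

\Pf{} Let $U$ be a unitary interpolant of $\Phi\in X(\mm_m)$ with Fredholm $T_U$. Let $U=Q_2^*\Delta Q_1$ be a factorization \eqref{WH}. For $k>0$ the function $\pp_-(\bar z^kU)$ differs from $\bar z^k\pp_-\Phi$ by a trigonometric polynomial, and so it belongs to $X$. We may therefore replace $U$ by $\bar z^kU$ and assume that all indices are negative. Then the columns of $Y=Q_1^{-1}$ belong to $\Ker T_U$, and $Q_1f$ is a polynomial for each $f\in\Ker T_U$.

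By \eqref{TH}, $\Ker T_U=\Ker(I-H_\Phi^*H_\Phi)$. Hence
$$
\Ker T_{M_1}=\left\{\begin{pmatrix}-T_\Phi f\\ f\end{pmatrix}:\ f\in\Ker T_U\right\}.
$$
Let $M_1=P_2^*\Delta'P_1$ be a factorization in $X$. The same kernel consists of the functions $P_1^{-1}g$, where $g$ is a vector polynomial in $z$ with $\pp_+\Delta'g=0$. In particular, $Y\in X$ and $UY=\pp_-(\Phi Y)\in X$. It remains to show that $Y$ is invertible on $\T$.

Suppose that $f=Yc$, $c\in\C^m$, vanishes at $\tau\in\T$. The continuous functions $f$ and $H_\Phi f=Uf$ have the same pointwise norm. So $H_\Phi f$ and $T_\Phi f=\Phi f-H_\Phi f$ vanish at $\tau$ too. The corresponding polynomial $g$ then vanishes at $\tau$, and $g/(z-\tau)$ is a polynomial of the same kind. Therefore $f/(z-\tau)\in\Ker T_U$. It follows that $c/(z-\tau)=Q_1f/(z-\tau)$ is a polynomial, and so $c=0$. \bl

\Pf{ of Theorem \ref{tU}} (i) Here $N=2n>2m$. So $(U_m)$ follows from Lemmas \ref{lF} and \ref{lFU}. If $H_\Phi=0$, then $\Phi$ is its own best approximation. Otherwise, let $U$ be a unitary interpolant of $\Phi/\|H_\Phi\|$ with Fredholm $T_U$. Then $\Phi-\|H_\Phi\|U$ is a best approximation of $\Phi$, and it belongs to $X$.

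(ii) Let $\Phi=\Xi^*\oplus0_{m-n}$, where $l_0$ is so large that $\|\Phi\|_\infty<\delta$. Suppose that $U\in X$ is a unitary interpolant of $\Phi$. Let $U=Q_2^*\Delta Q_1$ be a factorization in $\La$, and put
$$
Z_1=(Q_1^*)^{-1},\qquad Z_2=\Delta^*Q_2 .
$$
Then $Z_2=Z_1U^*$ and $Z_1=Z_2U$. Since $U-\Phi$ is analytic, Lemma \ref{lder} shows that for $\nu>0$
\begin{align*}
\partial_\nu Z_1&=0,& \partial_\nu Z_2&=Z_1\partial_\nu\Phi^*=Z_1(A_\nu\oplus0),\\
\partial_{-\nu}Z_1&=Z_2\partial_{-\nu}\Phi=Z_2(A_\nu^*\oplus0),& \partial_{-\nu}Z_2&=0.
\end{align*}
Let $\pi:\fg\to\mm_{2m}$ be the representation that replaces each of the four $n\times n$ blocks $B$ of a matrix by $B\oplus0_{m-n}$. Since $\epsilon=1$, the function $Z=(Z_1\ \ Z_2)$ satisfies $\partial_\nu Z=Z\pi(\sigma_\nu)$ for all $\nu$.

Recall that $x_1=\sigma_{-1}$. By Lemma \ref{lconst},
$$
D_j^1Z_1=Z_2(A_1^*\oplus0),\qquad D_j^1Z_2=0.
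$$
Apply $D_j^1$ to the equality $Z_1=Z_2U$. As $Z_2$ is invertible, we get $D_j^1U=A_1^*\oplus0$ for all $j\ge1$. This contradicts \eqref{decay}.

(iii) Take $\Phi$ from (ii) with $\delta=1$. It has a unitary interpolant $U=Q_2^*Q_1$ with zero indices, and $U\notin X$. Put
$$
\Psi=\pp_-(\bar zU)=\bar z\pp_-\Phi+\bar z\hat U(0)\in X.
$$
Each column $f$ of $Q_1^{-1}$ satisfies $H_\Psi f=\bar zUf$. Hence $\|H_\Psi\|=1$, and $\Psi-\bar zU$ is a best approximation of $\Psi$. It does not belong to $X$.

If $F$ is any best approximation of $\Psi$, then for each such column
$$
\|(\Psi-F)f\|_2\le\|f\|_2=\|\pp_-(\Psi-F)f\|_2 .
$$
It follows that $(\Psi-F)f=H_\Psi f=\bar zUf$. Since $Q_1^{-1}$ is invertible almost everywhere, $F=\Psi-\bar zU$. \bl

\section{\bf Algebras with the factorization property}

We have seen that (A3) cannot be omitted. In this section we show, by standard Fredholm arguments, what it can be replaced with. If $X$ is admissible and $\Phi,\Psi\in X(\mm_n)$, then the operators $T_\Phi$ and $H_\Psi^*H_\Phi$ are bounded on $X_+(\C^n)$ by the closed graph theorem. We write $r_X$ for the spectral radius on this space.

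\begin{thm}\label{tC}
For an admissible algebra $X$ the following are equivalent:

{\rm(i)} $X$ has $(F_n)$ for all $n$;

{\rm(ii)} $r_X(H_\Phi^*H_\Phi)=\|H_\Phi\|^2$ for all $n$ and all $\Phi\in X(\mm_n)$.

\noindent If these conditions hold, then $X$ has $(U_n)$ for all $n$.
\end{thm}

\Pf{} Suppose that (i) holds. The last assertion follows from Lemma \ref{lFU}. For $\lambda\ne0$ the function $M_\lambda$ of \S5 has a factorization in $X$. So $T_{M_\lambda}$ is invertible on $X_+$, and likewise on $H^2$, if and only if all indices are zero. Passing to the Schur complement, we see that $H_\Phi^*H_\Phi$ has the same nonzero spectrum on the two spaces. This gives (ii).

Suppose that (ii) holds, and let $\Phi,\Psi\in X(\mm_n)$. For $|\lambda|=1$ we have
$$
(H_\Psi^*+\lambda H_\Phi^*)(H_\Phi+\lambda H_\Psi)=\lambda H^*_{\Psi+\bar\lambda\Phi}H_{\Psi+\bar\lambda\Phi}.
$$
The left-hand side is a polynomial in $\lambda$, and so its spectral radius is a subharmonic function of $\lambda$ \cite{V}. Evaluating at $\lambda=0$, we obtain
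$$
r_X(H_\Psi^*H_\Phi)\le(\|\Phi\|_\infty+\|\Psi\|_\infty)^2 .
$$
By subtracting trigonometric polynomials from $\Phi$ and $\Psi$, we can make the right-hand side arbitrarily small. This changes $H_\Psi^*H_\Phi$ by an operator of finite rank. Hence $I-H_\Psi^*H_\Phi$ is a Fredholm operator of index zero on $X_+(\C^n)$.

Now let $\Phi$ be invertible on $\T$. By \eqref{TH}, the products $T_{\Phi^{-1}}T_\Phi$ and $T_\Phi T_{\Phi^{-1}}$ have this form. So $T_\Phi$ and $T_{\Phi^{-1}}$ are Fredholm on $X_+(\C^n)$, and their indices add up to zero. The same is true on $H^2(\C^n)$.

When we pass from $H^2$ to its dense subspace $X_+$, the kernel of either operator cannot grow, and the codimension of its range cannot decrease. Since the sum of the two indices does not change, $T_\Phi$ has the same kernel on both spaces.

Let $\Phi=Q_2^*\Delta Q_1$ be a factorization \eqref{WH}. For large $k$ the columns of $Q_1^{-1}$ belong to $\Ker T_{\bar z^k\Phi}$. Applying the above to $\bar z^k\Phi$, we get $Q_1^{-1}\in X$. The transpose of $\Phi^{-1}$ has a factorization with right factor $(Q_1^{\rm t})^{-1}$, and so $Q_1\in X$ by the same argument. Finally, $Q_2^*=\Phi Q_1^{-1}\Delta^{-1}$ and its inverse belong to $X$. \bl

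\medskip
By Theorem \ref{tF} and the Schur complement argument, it is not enough to require (ii) for finitely many $n$.

Condition (ii) is strictly weaker than (A3). To see this, repeat the construction of \S3 with the families $\cL_j$, $j\ge1$, taken to be empty. The proof of Lemma \ref{lkey} then involves only $V_0$ and works for every $m$. So the resulting admissible algebra $X$ has $(F_m)$ for all $m$. On the other hand, $\partial_{-1}H_{\bar a_1}f=f$ for $f\in X_+$, and hence $\|f\|_\alpha\le\|H_{\bar a_1}f\|_X$. The functions $z^k/\|z^k\|_\alpha$ are bounded in $X$ and have no subsequence that converges in $\La$. Therefore $H_{\bar a_1}:X_+\to X$ is not compact.

\begin{thebibliography}{BKSp}

\bibitem[AAK]{AAK} {\sc V.M. Adamyan, D.Z. Arov, and M.G. Krein}, On infinite Hankel matrices and generalized problems of Carath\'eodory--Fej\'er and F. Riesz, {\em Funktsional. Anal. i Prilozhen.} {\bf2:1} (1968), 1--19.

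\bibitem[AP]{AP} {\sc R.B. Alexeev and V.V. Peller}, Unitary interpolants and factorization indices of matrix functions, {\em J. Funct. Anal.} {\bf179} (2001), 43--65.

\bibitem[BKSi]{BKSi} {\sc A. B\"ottcher, A. Karlovich, and B. Silbermann}, Generalized Krein algebras and asymptotics of Toeplitz determinants, arXiv:math/0612487.

\bibitem[BKSp]{BKSp} {\sc A. B\"ottcher, Yu.I. Karlovich, and I.M. Spitkovsky}, ``Convolution operators and factorization of almost periodic matrix functions'', Birkh\"auser, Basel, 2002.

\bibitem[BG]{BG} {\sc M.S. Budjanu and I.C. Gohberg}, General theorems on the factorization of matrix-valued functions, I, II, {\em Amer. Math. Soc. Transl. (2)} {\bf102} (1973), 1--26.

\bibitem[CJ]{CJ} {\sc L. Carleson and S. Jacobs}, Best uniform approximation by analytic functions, {\em Ark. Mat.} {\bf10} (1972), 219--229.

\bibitem[CG]{CG} {\sc K. Clancey and I. Gohberg}, ``Factorization of matrix functions and singular integral operators'', Birkh\"auser, Basel, 1981.

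\bibitem[DD]{DD} {\sc H.G. Dales and A.M. Davie}, Quasianalytic Banach function algebras, {\em J. Funct. Anal.} {\bf13} (1973), 28--50.

\bibitem[DG]{DG} {\sc H. Dym and I. Gohberg}, Unitary interpolants, factorization indices and infinite Hankel block matrices, {\em J. Funct. Anal.} {\bf54} (1983), 229--289.

\bibitem[Go]{Go} {\sc I.C. Gohberg}, The factorization problem in normed rings, functions of isometric and symmetric operators, and singular integral equations, {\em Uspekhi Mat. Nauk} {\bf19:1} (1964), 71--124.

\bibitem[GK]{GK} {\sc I.C. Gohberg and M.G. Krein}, Systems of integral equations on a half line with kernels depending on the difference of arguments, {\em Uspekhi Mat. Nauk} {\bf13:2} (1958), 3--72.

\bibitem[HS]{HS} {\sc G. Heinig and B. Silbermann}, Factorization of matrix functions in algebras of bounded functions, {\em Oper. Theory Adv. Appl.} {\bf14} (1984), 157--177.

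\bibitem[Kl]{Kl} {\sc A. Klotz}, Inverse closed ultradifferential subalgebras, arXiv:1201.2938.

\bibitem[Pe]{Pe} {\sc V.V. Peller}, Factorization and approximation problems for matrix functions, {\em J. Amer. Math. Soc.} {\bf11} (1998), 751--770.

\bibitem[PK]{PK} {\sc V.V. Peller and S.V. Khrushchev}, Hankel operators, best approximation and stationary Gaussian processes, {\em Uspekhi Mat. Nauk} {\bf37:1} (1982), 53--124.

\bibitem[PY]{PY} {\sc V.V. Peller and N.J. Young}, Superoptimal analytic approximations of matrix functions, {\em J. Funct. Anal.} {\bf120} (1994), 300--343.

\bibitem[R]{R} {\sc Yu.P. Razmyslov}, ``Identities of algebras and their representations'', Amer. Math. Soc., Providence, 1994.

\bibitem[Sh]{Sh} {\sc D.R. Sherbert}, The structure of ideals and point derivations in Banach algebras of Lipschitz functions, {\em Trans. Amer. Math. Soc.} {\bf111} (1964), 240--272.

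\bibitem[Si]{Si} {\sc I.B. Simonenko}, Some general problems of the theory of the Riemann boundary-value problem, {\em Izv. Akad. Nauk SSSR, Ser. Mat.} {\bf32} (1968), 1138--1146.

\bibitem[Sin]{Sin} {\sc M.F. Singer}, Algebraic relations among solutions of linear differential equations: Fano's theorem, {\em Amer. J. Math.} {\bf110} (1988), 115--143.

\bibitem[V]{V} {\sc E. Vesentini}, On the subharmonicity of the spectral radius, {\em Boll. Un. Mat. Ital. (4)} {\bf1} (1968), 427--429.

\end{thebibliography}
\end{document}
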